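# Small-time expansions of every order, uniform in the threshold, for state-dependent jump-diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a real jump-diffusion, started at $x$, whose jump intensity depends on its state and may be infinite. We expand $\mathbb P[X_t\ge x+y]$ in small time to any order, as the tail of a diffusion plus a polynomial in $t$. The remainder bound is explicit in $y$, so the threshold may tend to zero or to infinity as $t\to0$. The expansion requires no ellipticity, no lower bound on the intensity, and no flow property. For jumps of index $\alpha$ and a diffusion coefficient that does not vanish at $x$, the remainder after $n$ terms has the optimal order $t^{n+1}y^{-\alpha-2n}$. In that case we also find the exact range of shrinking thresholds in which the polynomial alone is a valid expansion. As an application, we expand out-of-the-money call prices uniformly in the strike.

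**Keywords and phrases:** Short-time asymptotics; state-dependent jump intensity; uniform expansions; moderate deviations; option pricing.

## 1. Introduction

The object of this paper is a Markov process $X=\{X_t\}_{t\ge0}$, with $X_0=x$, associated with the operator

$$Lf(x)=b(x)f'(x)+\frac{\sigma^2(x)}2f''(x)+\int\big(f(x+\gamma(x,r))-f(x)-\mathbf 1_{\{|r|\le1\}}\gamma(x,r)f'(x)\big)\nu(x,r)\,dr. \tag{1.1}$$

From the state $x$, the process makes jumps of size $\gamma(x,r)$ at rate $\nu(x,r)dr$, and the total rate may be infinite. The law of $X_t$ is rarely explicit, so one looks for approximations in small time.

For Lévy processes, Figueroa-López and Houdré [5] expanded the tail probability to every order, for thresholds bounded away from zero. Figueroa-López, Luo and Ouyang [7] reached the second order when $\nu$ does not depend on $x$. Density expansions under finite jump activity appear in [12, 17]. The closest work to ours is that of Figueroa-López and Luo [6], who proved for (1.1) that, for each fixed $y>0$,

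$$\mathbb P[X_t\ge x+y]=tP_1(x,y)+\frac{t^2}2P_2(x,y)+o(t^2). \tag{1.2}$$

They assume that $\sigma$ and $1+\partial_1\gamma$ stay away from zero, and that $\nu(x,r)$ is comparable to $|r|^{-1-\alpha}$ near $r=0$.

Formula (1.2) does not say how small $t$ must be for a given $y$. This matters because the thresholds of practical interest, such as liquid option strikes, shrink with $t$. For Lévy processes, Mijatović and Tankov [13] found the leading term of option prices with a shrinking strike, and Duval and Mariucci [3] gave non-asymptotic first order bounds. For elliptic diffusions with stable-like jumps, heat kernel estimates such as [2] are uniform in space but hold only up to constants.

We prove an expansion of arbitrary order $n$ whose remainder is controlled in both $t$ and $y$ (Theorem 6.1). When the small jumps have index at most $\alpha\in(0,2)$, in the sense of (A4) below, it gives

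$$\Big|\mathbb P[X_t\ge x+y]-\mathbb P[Y_t\ge x+y]-\sum_{k=1}^n\frac{t^k}{k!}P_k(x,y)\Big|\le C\frac{t^{n+1}}{y^{\alpha+2n}},\qquad K\sqrt t\le y\le1. \tag{1.3}$$

Here $Y$ is a diffusion with coefficient $\sigma$ and an explicit drift. For $y\ge1$ the bound includes a weight that reflects the decay of the jump tail. At fixed $y$, the theorem gives (1.2), and its analogue at every order, without the three assumptions of [6] listed above.

The estimate also shows exactly where a purely polynomial expansion stops being valid. Suppose that $\sigma(x)\ne0$ and $P_1(x,y)\sim c_+y^{-\alpha}$ as $y\downarrow0$, and let $K\sqrt t\le y=y(t)\to0$. By Theorem 6.3, the error of the polynomial of degree $n$ is negligible compared with its last term if and only if

$$\frac{y^2}{\sigma^2(x)t}-(2-\alpha)\log\frac1t-(2n+\alpha-3)\log\log\frac1t\longrightarrow+\infty. \tag{1.4}$$

The constant $2-\alpha$ already occurs in [13] for Lévy models. These statements are small-time counterparts of the large deviation theorems and expansions for heavy-tailed random walks in [1, 14].

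We use the decomposition into small and large jumps of Léandre [11] and the iterated Dynkin formula, as in [5, 6, 7]. Our argument departs from those papers in three ways. The jumps are split at a level proportional to $y$. We condition only on the last large jump, and treat the time after it with the adjoint generator instead of a time-reversed flow. Finally, the paths with no large jump, which are negligible at fixed $y$, are compared with a diffusion.

Section 2 contains the assumptions and Section 3 the basic estimates. Sections 4 and 5 treat the paths with and without a large jump. The main results are in Section 6 and the application to options is in Section 7. The proofs are collected in the Appendix.

**General notation.** $C^k_b$ is the class of functions whose derivatives of orders $0,\dots,k$ are bounded and continuous. We write $\partial_i$ for the derivative in the $i$-th variable, $\langle p,g\rangle=\int pg$, $W$ for a Wiener process, and $\bar\Phi$ for the standard normal tail. The positive constants $c,C$ may change from line to line. They depend on the model, on $n$ and on the weight $V$ below, but not on $x,y,t$ or the approximation parameters $\varepsilon,\delta$, except where $x$ is declared fixed.

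## 2. Setup and assumptions

Fix an integer $n\ge1$. The following conditions are in force throughout.

**(A1)** $b,\sigma\in C_b^{2n}(\mathbb R)$.

**(A2)** $\gamma\in C^{2n+1}(\mathbb R^2)$, its derivatives of orders $1,\dots,2n+1$ are bounded by some $\Gamma\ge1$, $\gamma(x,0)=0$, and $\inf\partial_2\gamma>0$.

**(A3)** $\nu\ge0$ is not identically zero and belongs to $C_b^{2n}(\mathbb R\times\{|r|>\epsilon\})$ for every $\epsilon>0$. The function $h(r):=\max_{i\le2n}\sup_x|\partial_1^i\nu(x,r)|$ satisfies $\int(1\wedge r^2)h(r)dr<\infty$.

Let $X^\varepsilon$ be the process started at $x$ with generator (1.1), with $\nu$ replaced by $\nu\mathbf 1_{\{|r|>\varepsilon\}}$. It is a diffusion interlaced with jumps of bounded rate. By standard arguments [4, Sections 3.9 and 4.8], these processes are tight, and each weak limit point as $\varepsilon\to0$ solves the martingale problem for $L$ and has no fixed time of discontinuity.

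**We let $X$ be any such limit point.** When the martingale problem has a unique solution, $X$ is that solution. By Stroock's theorem ([16], [9, Theorem III.2.34]), this is the case whenever $\sigma$ has no zeros, and in particular in the setting of [6].

To keep track of large thresholds we use a weight. Call $V:\mathbb R\to(0,1]$ *admissible* if $V=1$ on $(-\infty,0]$, if $\log V$ is Lipschitz with some constant $\mu\ge0$, and if for all $u,x$,

$$\int_{|r|>1}V(u-\gamma(x,r))h(r)\,dr\le CV(u),\qquad|\partial_1^i\partial_2^j\nu(x,r)|\le CV(\gamma(x,r))\quad(r\ge1,\ i+j\le2n). \tag{2.1}$$

The weight $V\equiv1$ is always admissible, so (2.1) does not restrict the model. We fix an admissible $V$.

The last condition is not needed for the main theorem. It is used only to obtain explicit rates and to show that they are sharp.

**(A4)** For some $\alpha\in(0,2)$, $|\partial_1^i\partial_2^j\nu(x,r)|\le C|r|^{-1-\alpha-j}$ for $0<|r|\le1$ and $i+j\le2n$.

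**Remark 2.1.**

1. Conditions (S1)–(S4) of [6] imply (A1)–(A3) with $n=1$. We do not use their conditions (S2-ii), (S3-iii) and (S4), or the lower bound in (S1).
2. Let $\gamma(x,r)=r$ and $\nu(x,r)=a(x)e^{-m|r|}|r|^{-1-\alpha}$, with $0\le a\in C_b^{2n}$ and $a\not\equiv0$. Then (A2)–(A4) hold. For $u\ge0$ one may take $V(u)=(1+u)^{-\alpha}$ if $m=0$, and $V(u)=e^{-mu}(1+u)^{-1-\alpha}$ if $m>0$. To check (2.1), split the integral at $r=u/2$ and $r=u$. In both cases $V$ decays at the same rate as the jump tail.

## 3. Notation and preliminary results

Given $x\in\mathbb R$ and $y>0$, put

$$z=x+y,\qquad\rho=\frac{y\wedge1}{32\Gamma(n+1)(1+\mu)}.$$

Fix a smooth $\phi:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Let $\phi_\rho(r)=\phi(r/\rho)$ and

$$b_\rho(w)=b(w)-\int_{|r|\le1}\gamma(w,r)\nu(w,r)\phi_\rho(r)\,dr,\qquad\lambda(w)=\int\nu(w,r)\phi_\rho(r)\,dr.$$

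The diffusion in our expansion is

$$dY_s=b_\rho(Y_s)\,ds+\sigma(Y_s)\,dW_s,\qquad Y_0=x. \tag{3.1}$$

The error is measured by three rates, which depend on $y$ but not on $x$:

$$\begin{aligned}
H&=\int\big(1\wedge r^2\rho^{-2}\big)h(r)\,dr,\\
\Theta&=H+\max_{i+j\le2n}\rho^{1+i+j}\sup_{w\in\mathbb R,\,|r|\ge\rho}|\partial_1^i\partial_2^j\nu(w,r)|,\\
\Lambda&=\Theta+\max_{i\le2n}\big(\rho^{i-1}\|b_\rho^{(i)}\|_\infty+\rho^{i-2}\|(\sigma^2)^{(i)}\|_\infty\big).
\end{aligned}$$

Thus $\Theta$ is the size of the jump part of $L$ at the scale $\rho$, and $\Lambda$ is the size of all of $L$ at that scale. We have $c\le H\le\Theta\le\Lambda$. By the Cauchy–Schwarz inequality,

$$\|b_\rho^{(i)}\|_\infty\le C\Big(1+\int_{\rho\le|r|\le1}|r|h(r)\,dr\Big)\le C\sqrt H,\qquad i\le2n. \tag{3.2}$$

Under (A4) it follows that

$$\Theta\le C(y\wedge1)^{-\alpha},\qquad\Lambda\le C(y\wedge1)^{-2}. \tag{3.3}$$

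We write $L=A+B$ with $A=D+S-\lambda$, where

$$\begin{aligned}
Dg&=b_\rho g'+\tfrac12\sigma^2g'',\\
Sg(w)&=\int\!\!\int_0^1(1-\beta)\,g''(w+\beta\gamma(w,r))\,\gamma^2(w,r)\,\nu(w,r)(1-\phi_\rho(r))\,d\beta\,dr,\\
Bg(w)&=\int g(w+\gamma(w,r))\,\nu(w,r)\phi_\rho(r)\,dr.
\end{aligned}$$

Functions are measured in the norms

$$\|g\|_k=\max_{i\le k}\rho^i\sup_w\frac{|g^{(i)}(w)|}{\omega(w)},\qquad\omega(w):=V(z-w).$$

Note that $\omega(x)=V(y)$.

**Lemma 3.1.**

1. *For $k\le2n$, we have $\|Bg\|_k\le CH\|g\|_k$ and $\|Ag\|_k+\|Lg\|_k\le C\Lambda\|g\|_{k+2}$.*
2. *There is an operator $A^*$ with $\langle p,Ag\rangle=\langle A^*p,g\rangle$ for $p\in C_c^2$ and $g\in C_b^2$. It satisfies $\|A^*p\|_k\le C\Lambda\|p\|_{k+2}$ for $k\le2n-2$. Both $A$ and $A^*$ enlarge supports by at most $2\Gamma\rho$.*
3. *We have $Bg(w)=\int J(w,w')g(w')dw'$ with $J\in C^{2n}(\mathbb R^2)$, and*
$$|\partial_1^i\partial_2^jJ(w,w')|\le C\rho^{-1-i-j}\,\Theta\,\omega(w)\qquad(|w'-z|\le1,\ i+j\le2n).$$
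4. *Replacing $\nu$ by $\nu\mathbf 1_{\{|r|>\varepsilon\}}$, with $\varepsilon<\rho$, changes only $S$, and the bounds above are unaffected. As $\varepsilon\to0$, the truncated operators converge in the operator norms of (1) and (2).*

Fix a smooth nondecreasing $\theta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Let $f_\delta(w)=\theta((w-z)/\delta)$ and $f_0=\mathbf 1_{[z,\infty)}$. As in [5] for Lévy processes, the coefficients are obtained from iterates of the generator.

**Lemma 3.2.** *For $1\le k\le n+1$ the limit*

$$P_k(x,y):=\lim_{\delta\downarrow0}L^kf_\delta(x)$$

*exists, and $|P_k(x,y)|\le C\Theta\Lambda^{k-1}V(y)$.*

This definition involves neither $\rho$ nor $V$. In particular, $P_1(x,y)=\int_{\{\gamma(x,r)\ge y\}}\nu(x,r)dr$.

From here to the end of Section 5, and in the corresponding proofs, $0<\varepsilon<\rho$ and $0<\delta\le\rho$, and $S,A,L$ denote the truncated operators. Declare each jump of $X^\varepsilon$ with mark $r$ to be *large*, independently, with probability $\phi_\rho(r)$. Let $Z$ be the process with generator $D+S$, and set

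$$T_tg(w)=\mathbb E_w\,g(X_t^\varepsilon),\qquad U_tg(w)=\mathbb E_w\big[g(X^\varepsilon_t);\text{ no large jump in }[0,t]\big]=\mathbb E_w\Big[g(Z_t)e^{-\int_0^t\lambda(Z_s)ds}\Big].$$

For $g\in C_b^2$, Dynkin's formula reads

$$T_tg=g+\int_0^tT_sLg\,ds,\qquad U_tg=g+\int_0^tU_sAg\,ds. \tag{3.4}$$

**Lemma 3.3.** *Let $t\Lambda\le1$.*

1. *$U_t\omega\le T_t\omega\le C\omega$.*
2. *For all $w$ and $d>0$, $\ \mathbb P_w[\sup_{s\le t}|Z_s-w|\ge d]\le Ce^{-d/\rho}(t\Lambda)^{d/(2\Gamma\rho)}$.*
3. *Let $\sigma_d=\sup_{|w-x|\le d}|\sigma(w)|$. For $d\ge y/2$,*
$$\mathbb P_x\Big[\sup_{s\le t}|Z_s-x|\ge d\Big]\le2\exp\Big(-\frac{d^2}{8t\sigma_d^2}\Big)+C(tH)^{2n+2}V(y).$$
*The same holds for $Y$, without the last term.*
4. *For $p\in C_c^2$ and $g\in C_b^2$, $\ \langle p,U_tg\rangle=\langle p,g\rangle+\int_0^t\langle A^*p,U_sg\rangle\,ds$.*

## 4. Expansion for the paths with a large jump

Decomposing a path at its last large jump, and using the Markov property and the compensation formula, we get

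$$T_t=U_t+\int_0^tT_{t-s}BU_s\,ds. \tag{4.1}$$

In the integral, the smooth kernel of $B$ absorbs the derivatives that would otherwise fall on $f_\delta$. This yields an expansion that is uniform in $\delta$.

**Proposition 4.1.** *Let*

$$R=T_tf_\delta(x)-U_tf_\delta(x)-\sum_{k=1}^n\frac{t^k}{k!}L^kf_\delta(x).$$

*If $t\Lambda\le1$, then $|R|\le Ct\Theta(t\Lambda)^nV(y)$. For fixed $x$ and $y$, we also have $t^{-n-1}R\to P_{n+1}(x,y)/(n+1)!$ as $(t,\delta,\varepsilon)\to(0,0,0)$.*

## 5. Tail estimate for the process without large jumps

The term $U_tf_\delta(x)$ can dominate when $y$ is close to $\sqrt t$. The next result identifies it, with an error that is linear in the jump rate $H$ and of high order in $t\Lambda$.

**Proposition 5.1.** *If $t\Lambda\le1$, then $|U_tf_\delta(x)-\mathbb E f_\delta(Y_t)|\le CtH(t\Lambda)^nV(y)$.*

No ellipticity is needed. The proof shows that either both terms are negligible, or $\sigma$ is comparable to $\sigma(x)\neq0$ on an interval much longer than $y$.

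## 6. The uniform expansion for the tail probability

**Theorem 6.1.** *Assume (A1)–(A3), and let $V$ be admissible.*

*(a) There is a constant $C$ such that, for all $x\in\mathbb R$, all $y>0$ and all $0<t\le1/\Lambda$,*

$$\Big|\mathbb P[X_t\ge x+y]-\mathbb P[Y_t\ge x+y]-\sum_{k=1}^n\frac{t^k}{k!}P_k(x,y)\Big|\le C\,t\Theta\,(t\Lambda)^n\,V(y), \tag{6.1}$$

*where $Y$ is the diffusion (3.1).*

*(b) For fixed $x$ and $y>0$, as $t\to0$,*

$$\mathbb P[X_t\ge x+y]=\sum_{k=1}^{n+1}\frac{t^k}{k!}P_k(x,y)+o(t^{n+1}).$$

**Remark 6.2.**

1. Part (b) with $n=1$ gives (1.2) under weaker assumptions than those of [6].
2. Under (A4), (3.3) provides a constant $K$ such that $t\Lambda\le1$ whenever $y\wedge1\ge K\sqrt t$. We fix this $K$. Then (6.1) gives (1.3) for $y\le1$, and a remainder $O(t^{n+1}V(y))$ for $y\ge1$.
3. If $\sigma\equiv0$ and (A4) holds with $\alpha>1$, the first inequality in (3.2) gives $\Lambda\le C(y\wedge1)^{-\alpha}$. The term involving $Y$ vanishes. For $Ct^{1/\alpha}\le y\le1$ the remainder is $O((ty^{-\alpha})^{n+1})$.
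4. Let $F(w,z)=\int_z^\infty J(w,w')dw'$. For $|r|\le2\rho$, let $\bar\gamma(\cdot,r)$ be the inverse of $w\mapsto w+\gamma(w,r)$. Formula (A.5) below gives
$$\begin{aligned}
P_2(x,y)={}&L[F(\cdot,z)](x)+b_\rho(z)J(x,z)-\tfrac12\partial_z\big(\sigma^2(z)J(x,z)\big)-\int_z^\infty\lambda(w)J(x,w)\,dw\\
&+\int\Big[\int_{\bar\gamma(z,r)}^zJ(x,w)\nu(w,r)\,dw-\gamma(z,r)\nu(z,r)J(x,z)\Big](1-\phi_\rho(r))\,dr.
\end{aligned}$$
This differs in two places from the expression in the arXiv version of [6]. First, $L[F(\cdot,z)]$ contains a mixed-derivative term that is absent there. It equals $\sigma^2(x)\partial_1\nu(x,y)$ when $\gamma(x,r)=r$. Second, in the term with two large jumps, the intensity of the second jump is evaluated at the state reached by the first, rather than at $x$.

The next result shows that (1.3) is sharp and locates the transition between the Gaussian and polynomial regimes. We write $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$, with $(\alpha)_0=1$.

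**Theorem 6.3.** *Assume (A1)–(A4), and fix $x$ with $\sigma_0=|\sigma(x)|>0$.*

*(a) As $t\to0$, uniformly in $y\ge K\sqrt t$,*

$$\mathbb P[X_t\ge x+y]=(1+o(1))\,\bar\Phi\Big(\frac y{\sigma_0\sqrt t}\Big)+\sum_{k=1}^n\frac{t^k}{k!}P_k(x,y)+O\Big(\frac{t^{n+1}V(y)}{(y\wedge1)^{\alpha+2n}}\Big). \tag{6.2}$$

*Suppose in addition that $P_1(x,y)\sim c_+y^{-\alpha}$ as $y\downarrow0$, for some $c_+>0$.*

*(b) For $1\le k\le n+1$, as $y\downarrow0$,*

$$P_k(x,y)\sim c_+\,k\,(\alpha)_{2k-2}\Big(\frac{\sigma_0^2}2\Big)^{k-1}y^{2-\alpha-2k}.$$

*(c) Let $K\sqrt t\le y=y(t)\to0$, and let $\zeta(t)$ be the left side of (1.4). The ratio*

$$\frac{\mathbb P[X_t\ge x+y]-\sum_{k=1}^nt^kP_k(x,y)/k!}{t^nP_n(x,y)} \tag{6.3}$$

*tends to $0$ if and only if $\zeta(t)\to+\infty$. It tends to $+\infty$ if $\zeta(t)\to-\infty$.*

**Remark 6.4.**

1. By part (b) and Theorem 6.1(b), neither exponent on the right side of (1.3) can be improved. The range $y\ge K\sqrt t$ is also the natural one, since consecutive terms of the polynomial have a ratio of order $t/y^2$.
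2. Taking $n=2$, the polynomial in (1.2) is accurate to second order exactly when $y^2/(\sigma_0^2t)-(2-\alpha)\log(1/t)-(1+\alpha)\log\log(1/t)\to+\infty$.
3. Suppose $P_1(x,y)\ge c(y\wedge1)^{-\alpha}V(y)$, as in Remark 2.1(2) when $a(x)>0$. Then
$$\mathbb P[X_t\ge x+y]\sim\bar\Phi\big(y/(\sigma_0\sqrt t)\big)+tP_1(x,y)\quad\text{uniformly in }K\sqrt t\le y<\infty.$$
Indeed, by Lemma 3.2 the other terms in (6.2) are $O(t/(y\wedge1)^2)$ times $tP_1$, and they tend to zero when $y/\sqrt t$ is bounded.
4. The rate $\Lambda$ is a supremum over the state space. We do not claim that the range in (6.1) is optimal at a zero of a coefficient $\sigma\not\equiv0$.

## 7. The uniform expansion for OTM call prices

Let $x=0$, and let $e^{X_t}$ model a stock price under a pricing measure with zero interest rate. The call with log-moneyness $\kappa>0$ has price

$$\mathbb E\big(e^{X_t}-e^\kappa\big)_+=\int_\kappa^\infty e^y\,\mathbb P[X_t\ge y]\,dy. \tag{7.1}$$

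Since (6.2) is uniform in $y$, it can be integrated directly, without a change of measure.

**Corollary 7.1.** *Assume (A1)–(A4) and $\sigma_0=|\sigma(0)|>0$. Suppose that $\bar V(\kappa):=\int_\kappa^\infty e^yV(y)dy$ is finite. As $t\to0$, uniformly in $\kappa\ge K\sqrt t$,*

$$\mathbb E\big(e^{X_t}-e^\kappa\big)_+=(1+o(1))\,\mathbb E\big(e^{\sigma_0W_t}-e^\kappa\big)_++\sum_{k=1}^n\frac{t^k}{k!}\int_\kappa^\infty e^yP_k(0,y)\,dy+O\Big(\frac{t^{n+1}\bar V(\kappa)}{(\kappa\wedge1)^{\alpha+2n-1}}\Big).$$

This covers the state-dependent tempered stable models of Remark 2.1(2) with $m\ge1$. For Lévy models, the leading terms as $\kappa\to0$ were found in [13].

## Appendix A. Proofs

### A.1. Lemma 3.1

By (A2), $|\partial_1^i\gamma(w,r)|\le\Gamma|r|$ for $i\le2n$. Moreover,

$$\int_{|r|\le2\rho}r^2h(r)\,dr\le4\rho^2H,\qquad\int_{|r|\ge\rho}\omega(w+\gamma(w,r))h(r)\,dr\le CH\omega(w). \tag{A.1}$$

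The second bound uses the Lipschitz property of $\log V$ for $|r|\le1$, and (2.1) for $|r|>1$. Differentiate under the integral sign, recalling that the derivatives of $\gamma$ are bounded and $\rho\le1$. This gives $\|Bg\|_k+\|\lambda g\|_k\le CH\|g\|_k$ and $\|Sg\|_k\le CH\|g\|_{k+2}$. Leibniz's rule gives $\|Dg\|_k\le C\Lambda\|g\|_{k+2}$, which proves (1).

For $|r|\le2\rho$ and $\beta\in[0,1]$, the map $\Psi(w)=w+\beta\gamma(w,r)$ satisfies $\Psi'\ge1/2$ and has bounded derivatives of orders $1,\dots,2n+1$. A change of variables and two integrations by parts show that the adjoint of $S$ is

$$S^*p=\frac{d^2}{dw^2}\int\!\!\int_0^1(1-\beta)(1-\phi_\rho(r))\Big(\frac{p\,\gamma^2(\cdot,r)\,\nu(\cdot,r)}{\Psi'}\Big)\circ\Psi^{-1}\,d\beta\,dr.$$

Hence, for $k\le2n-2$,

$$|(S^*p)^{(k)}(w)|\le C\Big(\int_{|r|\le2\rho}r^2h(r)\,dr\Big)\max_{i\le k+2}\ \sup_{|w'-w|\le2\Gamma\rho}|p^{(i)}(w')|. \tag{A.2}$$

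With $A^*p=-(b_\rho p)'+\frac12(\sigma^2p)''+S^*p-\lambda p$, this proves (2). The same estimates bound the parts of $S$ and $S^*$ coming from $|r|\le\varepsilon$ by $C\rho^{-2}\int_{|r|\le\varepsilon}r^2h$ in operator norm. This proves (4).

Finally, let $r_*=r_*(w,w')$ solve $\gamma(w,r_*)=w'-w$. By (A2), its derivatives of orders $1,\dots,2n+1$ are bounded, and

$$J(w,w')=\nu(w,r_*)\,\phi_\rho(r_*)\,\partial_2r_*.$$

Let $|w'-z|\le1$. If $r_*\le1$, then $z-w\le1+\Gamma$, so $\omega(w)\ge c$ and (3) follows from the definition of $\Theta$. If $r_*>1$, then (2.1) bounds the derivatives of $J$ by $CV(w'-w)\le C\omega(w)$. ∎

### A.2. Lemma 3.2

For $0\le\delta\le\rho$, write $f_\delta=f_\rho+e_\delta$. Then $\|f_\rho\|_{2n}\le C$, $|e_\delta|\le1$, and $e_\delta$ is supported in $[z-\rho,z]$.

Let $m=2\Gamma(n+1)+1$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $\{|w-z|\le m\rho\}$, vanishes outside $\{|w-z|\le(m+1)\rho\}$, and satisfies $|\chi^{(i)}|\le C\rho^{-i}$. Its support lies in $[z-1,z+1]$, where $\omega\ge c$. Put $p_w=\chi J(w,\cdot)$ and

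$$G_j(w)=BA^jf_\rho(w)+\langle A^{*j}p_w,e_\delta\rangle,\qquad0\le j\le n. \tag{A.3}$$

For $\delta>0$ we have $G_j=BA^jf_\delta$, because $\chi=1$ on the support of $A^je_\delta$.

The map $w\mapsto p_w$ is $2(n-j)$ times continuously differentiable with values in $C^{2j}$. By Lemma 3.1,

$$\|A^{*j}\partial_w^ip_w\|_0\le C\rho^{-1-i}\,\Theta\Lambda^j\omega(w)\qquad(i+2j\le2n).$$

Since $\|e_\delta\|_{L^1}\le\rho$ and $\|A^jf_\rho\|_{2(n-j)}\le C\Lambda^j$, we obtain

$$\|G_j\|_{2(n-j)}\le C\Theta\Lambda^j. \tag{A.4}$$

All of this also holds for the truncated operators. Let $G_j^0$ denote (A.3) with $\delta=0$ and no truncation. As $\|e_\delta-e_0\|_{L^1}\le\delta$, Lemma 3.1(4) gives $G_j\to G_j^0$ in the norm $\|\cdot\|_{2(n-j)}$ when $(\delta,\varepsilon)\to(0,0)$.

By telescoping, $L^k=A^k+\sum_{i+j=k-1}L^iBA^j$. For $k\le n+1$ we have $A^kf_\delta(x)=0$, since $y>m\rho$. Therefore

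$$L^kf_\delta(x)=\sum_{i+j=k-1}L^iG_j(x)\longrightarrow\sum_{i+j=k-1}L^iG_j^0(x)=P_k(x,y). \tag{A.5}$$

The bound on $P_k$ follows from (A.4) and Lemma 3.1(1). ∎

### A.3. Lemma 3.3

(1) Convolving $\omega$ with a fixed smooth probability density of compact support gives a function $\tilde\omega$ with $c\omega\le\tilde\omega\le C\omega$ and $\|\tilde\omega\|_2\le C$. Thus $|L\tilde\omega|\le C\Lambda\tilde\omega$. Apply (3.4) and Gronwall's inequality.

(2) Write $Z_s-Z_0=\int_0^sb_\rho(Z_v)dv+M_s^c+M_s^d$, where $M^c$ and $M^d$ are the continuous and purely discontinuous martingale parts. Let $q\ge0$ and $\xi=\pm q/\rho$. Since $(e^a-1-a)/a^2$ is increasing in $a$,

$$\int(e^{\xi\gamma}-1-\xi\gamma)\,\nu\,(1-\phi_\rho)\,dr\le e^{2\Gamma q}\int_{|r|\le2\rho}\frac{r^2}{4\rho^2}h(r)\,dr\le He^{2\Gamma q}.$$

Also $q+q^2/2\le e^{2\Gamma q}$. Hence both

$$\exp\big(\xi(Z_s-Z_0)-2s\Lambda e^{2\Gamma q}\big)\quad\text{and}\quad\exp\big(\xi M_s^d-sHe^{2\Gamma q}\big)$$

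are supermartingales. The maximal inequality with $q=1+(2\Gamma)^{-1}\log(1/(t\Lambda))$ gives (2). The same choice with $H$ in place of $\Lambda$ gives

$$\mathbb P\Big[\sup_{s\le t}|M_s^d|\ge a\Big]\le Ce^{-a/\rho}(tH)^{a/(2\Gamma\rho)},\qquad a>0. \tag{A.6}$$

(3) The drift contributes at most $t\|b_\rho\|_\infty\le\rho\le d/4$. So at the first time that $|Z-x|\ge d$, either $|M^c|\ge d/2$ or $|M^d|\ge d/4$. Up to that time, the bracket of $M^c$ is at most $t\sigma_d^2$. The exponential inequality for continuous martingales gives the first term. The second term follows from (A.6) with $a=y/8$, because $y/8\ge4\Gamma(n+1)\rho$ and $e^{-y/(8\rho)}\le e^{-\mu y}\le V(y)$.

(4) As the jump activity is finite, $A$ is the sum of a diffusion generator with drift and diffusion coefficient in $C_b^2$, and an operator that is bounded on $C_b^2$. The semigroup of such a diffusion maps $C_b^2$ into itself, with norm locally bounded in time [8, Section 5.5]. This does not require ellipticity. By the perturbation series, $U_s$ has the same property.

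We may therefore apply (3.4) to both $g$ and $U_sg$, and obtain $AU_sg=\partial_sU_sg=U_sAg$ pointwise. Pair this identity with $p$, integrate in $s$, and use Lemma 3.1(2). ∎

### A.4. Proposition 4.1

With the notation of Section A.2,

$$BU_sf_\delta(w)=BU_sf_\rho(w)+\langle p_w,U_se_\delta\rangle+B[(1-\chi)U_se_\delta](w).$$

For $|w-z|\ge m\rho$, Lemma 3.3(2) with $d=|w-z|-\rho$ gives

$$|U_se_\delta(w)|\le Ce^{-|w-z|/\rho}(s\Lambda)^{n+1}\le C(s\Lambda)^{n+1}\omega(w).$$

The third term is therefore $O(\Theta(s\Lambda)^{n+1}\omega)$. Iterate (3.4) $n$ times in the first term, and Lemma 3.3(4) $n$ times in the second. We get

$$BU_sf_\delta=\sum_{j=0}^{n-1}\frac{s^j}{j!}G_j+\int_0^s\frac{(s-v)^{n-1}}{(n-1)!}\,\mathcal G_v\,dv+O\big(\Theta(s\Lambda)^{n+1}\omega\big), \tag{A.7}$$

where

$$\mathcal G_v(w)=BU_vA^nf_\rho(w)+\langle A^{*n}p_w,U_ve_\delta\rangle.$$

Since $|U_ve_\delta|\le1$ and $A^{*n}p_w$ is supported in an interval of length $C\rho$, we have $|\mathcal G_v|\le C\Theta\Lambda^n\omega$.

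Insert (A.7) into (4.1), and expand $T_{t-s}G_j$ by applying (3.4) $n-j$ times, as (A.4) permits. We have

$$\int_0^t\frac{s^j}{j!}\frac{(t-s)^i}{i!}\,ds=\frac{t^{i+j+1}}{(i+j+1)!}.$$

By (A.5), the polynomial terms thus add up to $\sum_{k=1}^nt^kL^kf_\delta(x)/k!$. What remains is

$$\begin{aligned}
R={}&\sum_{j=0}^{n-1}\int_0^t\!\!\int_0^{t-s}\frac{s^j}{j!}\frac{(t-s-v)^{n-j-1}}{(n-j-1)!}\,T_vL^{n-j}G_j(x)\,dv\,ds\\
&+\int_0^t\!\!\int_0^s\frac{(s-v)^{n-1}}{(n-1)!}\,T_{t-s}\mathcal G_v(x)\,dv\,ds+O\big(t\Theta(t\Lambda)^{n+1}V(y)\big).
\end{aligned}\tag{A.8}$$

The weight in each of these $n+1$ double integrals has total mass $t^{n+1}/(n+1)!$. The functions $L^{n-j}G_j$ and $\mathcal G_v$ are bounded by $C\Theta\Lambda^n\omega$. Lemma 3.3(1) now gives the first claim.

For the second claim, fix $x,y$ and let $(t,\delta,\varepsilon)\to(0,0,0)$. Uniformly in $\varepsilon$ and in the starting point, $\mathbb E|Z_s-Z_0|^2=O(s)$, and a large jump occurs before time $s$ with probability at most $sH$. So the increments of $Z$ and $X^\varepsilon$ over times at most $t$ tend to zero in probability.

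By Section A.2, $L^{n-j}G_j$ converges uniformly to the bounded continuous function $L^{n-j}G_j^0$. Next, let also $w\to x$ and $v\le t$. Then $A^nf_\rho$ and $A^{*n}p_w$ converge uniformly, the latter with supports in a fixed compact set. Moreover $U_ve_\delta\to e_0$ boundedly on $\mathbb R\setminus\{z\}$. Dominated convergence gives $\mathcal G_v(w)\to G_n^0(x)$. It follows from (A.8) and (A.5) that

$$(n+1)!\,t^{-n-1}R\longrightarrow\sum_{j=0}^nL^{n-j}G_j^0(x)=P_{n+1}(x,y).\qquad∎$$

### A.5. Proposition 5.1

Put $\tau=tH$, so that $ct\le\tau\le t\Lambda\le1$, and start $Z$ at $x$. Since $\lambda\le H$, Lemma 3.3(2) with $d=y/2$ gives

$$0\le\mathbb Ef_\delta(Z_t)-U_tf_\delta(x)\le\tau\,\mathbb Ef_\delta(Z_t)\le C\tau(t\Lambda)^nV(y).$$

It remains to prove the same bound for $\Delta:=|\mathbb Ef_\delta(Z_t)-\mathbb Ef_\delta(Y_t)|$.

**Step 1: the negligible cases.** By Lemma 3.3(3),

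$$\Delta\le2\exp\Big(-\frac{y^2}{32t\sigma_{y/2}^2}\Big)+C\tau^{2n+2}V(y).$$

If $y\ge1$, this is at most $C\tau^{n+1}V(y)$, because $t\le C\tau\le C$ and $V(y)\ge e^{-\mu y}$.

Let $y<1$, so that $V(y)\ge c$. The same conclusion holds if $\tau\ge\tau_0$, for any fixed $\tau_0>0$. It also holds if $y^2\ge32(n+1)t\sigma_{y/2}^2\log(1/\tau)$. We may therefore assume

$$y<1,\qquad\tau<\tau_0,\qquad y^2\le Ct\sigma_{y/2}^2\log(1/\tau).$$

Then $y/\sigma_{y/2}\le C\sqrt{\tau\log(1/\tau)}$. Let $c_1=(4+4\|\sigma'\|_\infty)^{-1}$. Since $\sigma$ is Lipschitz, a small enough $\tau_0$ ensures that $\sigma_0=|\sigma(x)|\ge\sigma_{y/2}/2$ and $y\le c_1\sigma_0$. With $\ell=\sigma_0\sqrt t$ and $u=y/\ell$, we have

$$1\le(t\Lambda)^{-1}\le u^2\le C\log(1/\tau). \tag{A.9}$$

From $t\|\sigma\|_\infty^2\le\rho^2\le y^2$ we get $\sigma_0\ge\|\sigma\|_\infty/u\ge c\sqrt\tau$. Hence (3.2) gives

$$t\|b_\rho\|_\infty+t\|b_\rho'\|_\infty\le C\sqrt{t\tau}\le C\ell\le C. \tag{A.10}$$

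**Step 2: localization.** In the equations for $Y$ and $Z$, replace $\sigma$ by

$$\tilde\sigma(w)=\sigma(x)+\Big(1-\phi\Big(\frac{w-x}{c_1\sigma_0}\Big)\Big)(\sigma(w)-\sigma(x)).$$

Then $\sigma_0/2\le|\tilde\sigma|\le3\sigma_0/2$ and $|\tilde\sigma'|+|(\tilde\sigma^2)''|\le C$. The processes are unchanged until they leave $\{|w-x|<c_1\sigma_0\}$. By Lemma 3.3(3) with $d=c_1\sigma_0$, the quantity $\Delta$ changes by at most $Ce^{-c/t}+C\tau^{2n+2}\le C\tau^{n+1}$.

From now on we use the modified processes. Since $y\le c_1\sigma_0$, we still have

$$\pi:=\mathbb P\Big[\sup_{s\le t}|Z_s-x|\ge y/2\Big]\le2e^{-cu^2}+C\tau^{2n+2}. \tag{A.11}$$

**Step 3: a density bound.** We claim that, for Borel $g$,

$$\mathbb E|g(Z_s)|\le C\ell^{-1/2}\|g\|_{L^2},\qquad t/2\le s\le t. \tag{A.12}$$

We use an energy argument in the spirit of Nash [15]. Let $g\in C_c^\infty$ and $v_s(w)=\mathbb E_wg(Z_s)$. As in the proof of Lemma 3.3(4), $v_s\in C_b^2$ and $\partial_sv=(D+S)v$. Since $S(v^2)\ge2vSv$,

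$$\partial_s(v^2)\le(D+S)(v^2)-\tilde\sigma^2(v')^2.$$

Integrate against $p(w)=1/\cosh(w/N)$, with $N\ge1$. The integrations by parts of Section A.1 apply because $p$ and its derivatives decay exponentially. By (A.2), (A.10) and $t\le C$, we have $|(D+S)^*p|\le Cp/t$, uniformly in $N$. Gronwall's inequality, followed by $N\to\infty$, yields

$$\sup_{s\le t}\|v_s\|_{L^2}^2+\sigma_0^2\int_0^t\|v_s'\|_{L^2}^2\,ds\le C\|g\|_{L^2}^2.$$

The inequality $\|v\|_\infty^2\le2\|v\|_{L^2}\|v'\|_{L^2}$ then gives $\int_0^t\|v_s\|_\infty^4ds\le C\sigma_0^{-2}\|g\|_{L^2}^4$. As $\|v_s\|_\infty$ is nonincreasing in $s$, it is at most $C\ell^{-1/2}\|g\|_{L^2}$ for $s\ge t/2$. So $Z_s$ has a density with $L^2$ norm at most $C\ell^{-1/2}$, which proves (A.12).

**Step 4: the comparison.** Let $g_s(w)=\mathbb E_wf_\delta(Y_s)$. Itô's formula, applied to $g_{t-s}(Z_s)$, gives

$$\Delta\le\int_0^t\mathbb E|Sg_s(Z_{t-s})|\,ds. \tag{A.13}$$

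We recall the following estimate [10, Chapter IV, (13.1)]. For a uniformly elliptic diffusion with bounded Lipschitz coefficients, the transition density satisfies

$$|\partial_w^2q_s(w,w')|\le Cs^{-3/2}e^{-c(w-w')^2/s},\qquad s\le1,$$

with constants depending only on the ellipticity constant and on the bounds and Lipschitz constants of the coefficients. By Step 2 and (A.10), this applies with uniform constants to $(Y_{ts}-x)/\ell$.

Now $\int\partial_w^2q_s(w,w')dw'=0$, and $f_\delta$ is an average of the indicators $\mathbf 1_{[z',\infty)}$ over $z'\in[z-\delta,z]$. With $\ell_s=\sigma_0\sqrt s$, we conclude that

$$|g_s''(w)|\le C\ell_s^{-2}\int e^{-c(w-z')^2/\ell_s^2}f_\delta'(z')\,dz',\qquad s\le t.$$

Insert this into the definition of $S$ and use (A.1). We obtain

$$\|Sg_s\|_\infty\le C\rho^2H\ell_s^{-2},\qquad\|Sg_s\|_{L^4}\le C\rho^2H\ell_s^{-7/4},\qquad\sup_{w\le x+y/2}|Sg_s(w)|\le C\rho^2H\ell^{-2}e^{-cu^2}.$$

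The second bound uses Minkowski's inequality and $\Psi'\ge1/2$. The third uses $(2\Gamma+1)\rho\le y/4$ and $u\ge1$.

For $s\le t/2$, the Cauchy–Schwarz inequality and (A.12), applied to $(Sg_s)^2$, give

$$\mathbb E\big[|Sg_s(Z_{t-s})|;\,Z_{t-s}>x+y/2\big]\le C\pi^{1/2}\ell^{-1/4}\|Sg_s\|_{L^4}\le C\pi^{1/2}\rho^2H\ell^{-2}(t/s)^{7/8}.$$

For $s\ge t/2$, the final bound follows from the estimate on $\|Sg_s\|_\infty$. Integrate in (A.13), and use $\rho\le y$, (A.11) and (A.9):

$$\Delta\le C\tau u^2\big(e^{-cu^2}+\tau^{n+1}\big)\le C\tau\big(u^{-2n}+\tau^n\big)\le C\tau(t\Lambda)^n.\qquad∎$$

### A.6. Theorem 6.1

Add the bounds of Propositions 4.1 and 5.1, and let $\varepsilon\to0$ along the sequence that defines $X$. Since $f_\delta$ is bounded and continuous, $T_tf_\delta(x)\to\mathbb Ef_\delta(X_t)$. The truncated iterates $L^kf_\delta(x)$ converge by Lemma 3.1(4), and $Y$ does not depend on $\varepsilon$. Then let $\delta\to0$. As $f_\delta\to\mathbf 1_{[z,\infty)}$ at every point, Lemma 3.2 gives (a).

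For (b), Lemma 3.3(2) shows that $U_tf_\delta(x)=O(t^{n+2})$, uniformly in $\delta$ and $\varepsilon$. Take the same two limits in the second claim of Proposition 4.1. ∎

### A.7. Theorem 6.3

Put $u=y/(\sigma_0\sqrt t)$.

**(a)** By (6.1) and (3.3), it suffices to show that

$$\mathbb P[Y_t\ge x+y]=(1+o(1))\bar\Phi(u)+O(t^{n+1}V(y)).$$

If $u\ge\log(1/t)$, both the probability and $\bar\Phi(u)$ are at most $2e^{-cy^2/t}\le Ct^{n+1}V(y)$.

Let $u\le\log(1/t)$. Since $\rho\ge c\sqrt t$, (3.2) bounds the total drift of $Y$ by $Ct^{1-\alpha/4}$. By the exponential martingale inequality, $\sup_{s\le t}|Y_s-x|\le t^{3/8}$ outside an event of probability $Ce^{-ct^{-1/4}}$. When this bound holds, $\int_0^t(\sigma(Y_s)-\sigma(x))dW_s$ has bracket at most $Ct^{7/4}$. The integral is therefore at most $t^{3/4}$ in absolute value, outside a further event of probability $Ce^{-ct^{-1/4}}$. Off these two events,

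$$|Y_t-x-\sigma(x)W_t|\le Ct^{1/2+\vartheta},\qquad\vartheta=\min(1,2-\alpha)/4.$$

Uniformly in $0\le u\le\log(1/t)$, we have $\bar\Phi(u\pm Ct^\vartheta)/\bar\Phi(u)\to1$ and $e^{-ct^{-1/4}}=o(\bar\Phi(u))$. This proves (a).

**(b)** We first show that

$$|\partial_1^i\partial_2^jP_1(x,y)|\le Cy^{-\alpha-j},\qquad0<y\le1, \tag{A.14}$$

for $i+j\le2n$, and also for $(i,j)=(0,2n+1)$. Write $P_1(x,y)=\Pi(x,\gamma^{-1}(x,y))$, where $\Pi(x,r)=\int_r^\infty\nu(x,r')dr'$ and $\gamma^{-1}(x,\cdot)$ is the inverse of $\gamma(x,\cdot)$. By (A3) and (A4), $\Pi$ satisfies the bounds (A.14), with $r$ in place of $y$, for bounded $r>0$. The function $\gamma^{-1}(x,y)$ is comparable to $y$. Its derivatives are bounded, and its pure $x$-derivatives of order at most $2n$ are $O(y)$. In the chain rule, a derivative of $\Pi$ of order $l$ in $r$ is multiplied by $l$ derivatives of $\gamma^{-1}$. At least $l-j$ of these are pure $x$-derivatives. This gives (A.14).

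Let $D_0g=\frac12\sigma^2g''$. By (3.2), (3.3) and Section A.1, the operators $L-D_0$, $A-D_0$ and $A^*-D_0^*$ satisfy the bounds of Lemma 3.1 with $\Lambda$ replaced by $\rho^{-1-\alpha/2}=o(\rho^{-2})$. Replacing $L,A,A^*$ by $D_0,D_0,D_0^*$ in (A.3) and (A.5) therefore changes $P_k$ by $o(y^{2-\alpha-2k})$.

After this replacement, integration by parts turns $G_j^0(w)$ into $\hat D_0^{\,j}[F(w,\cdot)](z)$, where $\hat D_0g=\frac12(\sigma^2g')'$ and $F$ is as in Remark 6.2(4). For $(w,z')$ near $(x,z)$ we have $F(w,z')=P_1(w,z'-w)$, since $y>2\Gamma\rho$. There are $k$ terms in (A.5). By (A.14), the leading part of each is obtained when all $2k-2$ derivatives fall on the second argument of $P_1$. Since $\sigma^2(z)\to\sigma_0^2$,

$$P_k(x,y)=k\Big(\frac{\sigma_0^2}2\Big)^{k-1}\partial_2^{2k-2}P_1(x,y)+o(y^{2-\alpha-2k}).$$

By (A.14), the functions $s\mapsto y^\alpha P_1(x,ys)$ are bounded in $C^{2n+1}[1/2,2]$. As $y\to0$ they converge pointwise to $c_+s^{-\alpha}$, so they converge in $C^{2n}$ by the Arzelà–Ascoli theorem. Thus $\partial_2^{2k-2}P_1(x,y)\sim c_+(\alpha)_{2k-2}\,y^{2-\alpha-2k}$, which proves (b).

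**(c)** Here $u$ is bounded below by a positive constant. By (a) and (b), the ratio (6.3) equals

$$(1+o(1))\frac{\bar\Phi(u)}{t^nP_n(x,y)}+O(u^{-2}).$$

Now $\bar\Phi(u)$ is comparable to $u^{-1}e^{-u^2/2}$, and $t^nP_n$ is comparable to $t^{1-\alpha/2}u^{2-\alpha-2n}$. The first term is therefore comparable to $e^{-\xi/2}$, where

$$\xi=u^2-(2n+\alpha-3)\log u^2-(2-\alpha)\log(1/t).$$

If $u^2/\log(1/t)$ lies between $(2-\alpha)/2$ and $2(2-\alpha)$, then $\xi-\zeta$ is bounded. Below that interval both $\xi$ and $\zeta$ tend to $-\infty$, and above it both tend to $+\infty$. Along any sequence $t\to0$ this gives the following alternatives.

- If $\zeta\to+\infty$, then $u\to\infty$ and (6.3) tends to $0$.
- If $\zeta$ is bounded, then $u\to\infty$ and (6.3) eventually lies between two positive constants.
- If $\zeta\to-\infty$, then (6.3) tends to $+\infty$.

Every sequence has a subsequence of one of these types, and (c) follows. ∎

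### A.8. Corollary 7.1

Multiply (6.2) by $e^y$, integrate over $y\ge\kappa$, and apply (7.1) to $X_t$ and to $\sigma_0W_t$. The integrals of $e^yP_k(0,y)$ converge by Lemma 3.2. Since $\alpha+2n>1$ and $\bar V(1)>0$,

$$\int_\kappa^\infty e^y(y\wedge1)^{-\alpha-2n}V(y)\,dy\le C(\kappa\wedge1)^{1-\alpha-2n}\,\bar V(\kappa),$$

which is the stated remainder. ∎

## References

1. A. A. Borovkov and K. A. Borovkov. On probabilities of large deviations for random walks. I. Regularly varying distribution tails. *Theory Probab. Appl.* 46 (2002).
2. Z.-Q. Chen, E. Hu, L. Xie and X. Zhang. Heat kernels for non-symmetric diffusion operators with jumps. arXiv:1611.05762.
3. C. Duval and E. Mariucci. Non-asymptotic control of the cumulative distribution function of Lévy processes. arXiv:2003.09281.
4. S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.
5. J. E. Figueroa-López and C. Houdré. Small-time expansions for the transition distributions of Lévy processes. *Stochastic Process. Appl.* 119 (2009). arXiv:0809.0849.
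6. J. E. Figueroa-López and Y. Luo. Small-time expansions for state-dependent local jump-diffusion models with infinite jump activity. *Stochastic Process. Appl.* 128 (2018), 4207–4245. arXiv:1505.04459.
7. J. E. Figueroa-López, Y. Luo and C. Ouyang. Small-time expansions for local jump-diffusion models with infinite jump activity. *Bernoulli* 20 (2014), 1165–1209.
8. A. Friedman. *Stochastic Differential Equations and Applications*, Vol. 1. Academic Press, 1975.
9. J. Jacod and A. N. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.
10. O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva. *Linear and Quasilinear Equations of Parabolic Type*. AMS, 1968.
11. R. Léandre. Densité en temps petit d'un processus de sauts. *Séminaire de Probabilités XXI*, Lecture Notes in Math. 1247, Springer, 1987.
12. C. Li and D. Chen. Estimating jump-diffusions using closed-form likelihood expansions. *J. Econometrics* 195 (2016), 51–70.
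13. A. Mijatović and P. Tankov. A new look at short-term implied volatility in asset price models with jumps. *Math. Finance* 26 (2016). arXiv:1207.0843.
14. S. V. Nagaev. Large deviations of sums of independent random variables. *Ann. Probab.* 7 (1979), 745–789.
15. J. Nash. Continuity of solutions of parabolic and elliptic equations. *Amer. J. Math.* 80 (1958), 931–954.
16. D. W. Stroock. Diffusion processes associated with Lévy generators. *Z. Wahrsch. Verw. Gebiete* 32 (1975), 209–244.
17. J. Yu. Closed-form likelihood approximation and estimation of jump-diffusions with an application to the realignment risk of the Chinese Yuan. *J. Econometrics* 141 (2007).
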